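# A short proof of the resolution bounds for non-adaptive search for a moving target

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Hero gave second-order bounds on how accurately noisy non-adaptive yes/no queries can track a target with piecewise constant velocity. We give a short self-contained proof of both bounds. It treats discrete and Gaussian noise together, and it removes their loss proportional to the target's speed.

The published statement needs a qualification, because its proof treats the answers to different queries as independent. We prove the theorem in that setting. Examples show that it is false for fixed queries and also for unrestricted random queries. We also prove a converse for arbitrary fixed queries.

## 1. Setting and results

### The model

Fix $d,B\ge1$ and $\varepsilon\in(0,1)$. Known times $0=n_0<n_1<\dots<n_B=n$ define slots of lengths $N_j=n_j-n_{j-1}$. Let $T(u)=\operatorname{dist}(u,2\mathbb Z)$, applied coordinatewise, and let $\|\cdot\|$ be the maximum norm.

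A target is $\theta=(s,v_1,\dots,v_B)$, with $s\in[0,1]^d$ and $\|v_j\|\le v_+$. It reflects off the walls of the cube:
$$x(0)=s,\qquad x(n_{j-1}+t)=T\big(x(n_{j-1})+tv_j\big)\quad(0\le t\le N_j).$$
The speed bound $v_+$ may depend on $n$.

A procedure chooses sets $A_1,\dots,A_n\subseteq[0,1]^d$ in advance, possibly at random. The answer $X_t=\mathbf 1\{x(t)\in A_t\}$ passes through a memoryless channel $W_{|A_t|}$, which depends on the volume of $A_t$. The output is $Y_t$.

From the sets and the outputs, the decoder produces a trajectory. It *succeeds* if this stays within $\delta$ of the true trajectory on $[0,n]$. Our proofs apply whether this is required at integer times or at real times. The *error* is the supremum of the failure probability over prior densities for $\theta$. For a given class of procedures, $\delta^*$ is the infimum of the $\delta$ attainable with error at most $\varepsilon$.

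Let $X\sim\mathrm{Bern}(p)$ and $Y\sim W_p(\cdot|X)$, and let $Q_p$ be the law of $Y$. Put
$$\imath_p(x;y)=\log\frac{W_p(y|x)}{Q_p(y)},\qquad I(p)=\mathbb E\,\imath_p,\qquad V(p)=\operatorname{Var}\imath_p,\qquad U(p)=\mathbb E\operatorname{Var}(\imath_p\mid X).$$
Let $C=\max I$, and let $\mathcal P$ be the set of maximizers. We assume that $I,V,U$ are continuous and that $U>0$ on $\mathcal P$. The latter excludes only channels that are useless or noiseless at an optimal volume.

Set $V_\varepsilon=\min_{\mathcal P}V$ if $\varepsilon\le\frac12$, and $V_\varepsilon=\max_{\mathcal P}V$ otherwise. Define $U_\varepsilon$ likewise. In [1] the minimum and maximum are interchanged; the later paper [3] has the order used here.

### Previous results

Kaspi, Shayevitz and Javidi [2, Theorem 3] studied constant velocity on a circle. They showed that the optimal decay exponent of $\delta$ lies between $(1-2v_+)C/2$ and $C/2$.

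The main theorem of Zhou and Hero [1, Theorem 4] states that
$$d\log\frac1{\delta^*}\ \ge\ \max_{\sum\varepsilon_j\le\varepsilon}\ \min_j\ \frac{N_jC+\sqrt{N_jV_{\varepsilon_j}}\,\Phi^{-1}(\varepsilon_j)-\zeta_j-\log N_j}{k_j}-O(1), \tag{1}$$
$$(B+1)\,d\log\frac1{\delta^*}\ \le\ nC+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+O(\log n). \tag{2}$$
Here $\Phi$ is the standard normal distribution function, $k_1=2$, and $k_j=1$ for $j\ge2$. For both discrete and Gaussian noise, their loss term satisfies
$$\zeta_j\ \ge\ \lceil2N_jv_+\rceil\log2+\lambda(N_j),\qquad\text{where }\lambda(N):=d\log\big(N^3(Nv_++1)\big).$$
In particular, (1) is vacuous for $v_+>\frac12$.

Sun et al. [3] treat several targets with a threshold decoder, and they state a bound with no loss linear in $Nv_+$. They retain the trajectory count, the typicality argument and the Gaussian truncation of [1]. The problem is also the subject of [4, Chapter 4]. I know of no substantially different proof.

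### The class of procedures

The definition in [1] asks for fixed queries, but neither half of its proof works in that generality. The achievability proof draws independent random queries and then fixes them separately for each target. The converse asserts that the answers are independent under the uniform prior [1, Section IV-C]. This fails, for example, when one query is repeated for a slow target.

Call a procedure **independent** if the pairs $(|A_t|,X_t)$, $1\le t\le n$, are independent when $\theta$ is uniform. This class contains the random procedure of [1, Algorithm 1]. It also contains every fixed procedure for which the assertion above is true.

The remainder in (2) requires two further hypotheses. The first is $v_+\ge n^{-O(1)}$, which [1] uses tacitly when absorbing $\log(2N_jv_+)$. The second is that the maximum of $I$ is not degenerate:
$$\operatorname{dist}\big(F(p),\,[\min\nolimits_{\mathcal P}F,\max\nolimits_{\mathcal P}F]\big)\le c\sqrt{C-I(p)}\quad\text{for all }p. \tag{R}$$
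Here $F$ is the variance in question, $V$ or $U$. Condition (R) holds if $F$ is Lipschitz and $I$ falls off at least quadratically from $\mathcal P$.

### Results

**Theorem 1.** For $0\le v_+\le\frac12$, independent procedures achieve (1), even with $\zeta_j$ replaced by the smaller quantity $\lambda(N_j)$.

**Theorem 2.** Suppose that $v_+\ge n^{-O(1)}$ and that (R) holds.

* **(a)** Independent procedures obey (2).
* **(b)** Procedures with arbitrary fixed queries obey (2) with $U_\varepsilon$ in place of $V_\varepsilon$.

Without (R), both statements hold with remainder $o(\sqrt n)$.

Theorems 1 and 2(a) give the Zhou–Hero theorem for all $d$, $B$ and $\varepsilon$, with these hypotheses made explicit. For $B=1$ the two bounds agree to $O(\log n)$ throughout $n^{-O(1)}\le v_+\le\frac12$. Section 4 shows that the unqualified statement is false.

Theorem 2(b) is new. Since $U\le V$, it implies (2) for fixed queries when $\varepsilon\ge\frac12$. It also does so for every $\varepsilon$ when $U=V$ on $\mathcal P$, as happens for query-independent noise. When $\varepsilon<\frac12$ and $U_\varepsilon<V_\varepsilon$, its $\sqrt n$ term is weaker than that of (2). I do not know whether (2) holds for all fixed queries in that case.

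### What makes the proof shorter

1. **Every query has volume exactly $p$.** The channel is then known exactly. No typical set, comparison of channels or Gaussian truncation is needed.
2. **The decoder searches a plain grid of parameters.** There is no need to count quantized trajectories.
3. **The converse uses only the prior mass of a $\delta$-ball.** There is no quantization and no reduction to channel coding.

Beyond elementary inequalities, we use two standard facts.

* **Berry–Esseen.** Let a sum $S$ of independent variables have mean $D$, variance $\sigma^2$ and total third absolute central moment $\tau$. Then $\sup_u|\Pr(S\le D+u\sigma)-\Phi(u)|=O(\tau/\sigma^3)$.
* **Hoeffding.** Let $\Lambda$ be a sum of at most $n$ independent centred variables, each bounded by $c/\sqrt n$. Then $\mathbb Ee^{u\Lambda}\le e^{c^2u^2/2}$. This is needed only for Theorem 2(b).

Also, $\mathbb E|\imath_p|^3$ is bounded by an absolute constant. Indeed, $\imath_p=\log P(X|Y)-\log P(X)$, and each logarithm is nonpositive and is below $-u$ with probability at most $2e^{-u}$.

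## 2. Achievability

The first lemma uses a randomly shifted grid, a familiar device from locality-sensitive hashing. A related dither appears in [2].

**Lemma 1 (queries).** For $p\in(0,1)$ and $\Delta\in(0,1]$, there is a random set $A\subseteq[0,1]^d$ such that:

1. $|A|=p$ always, and $\Pr(x\in A)=p$ for every $x$;
2. $\mathbf 1_A(x)$ and $\mathbf 1_A(x')$ are independent if $\|x-x'\|>\Delta$;
3. they differ with probability $O(\|x-x'\|/\Delta)$.

*Proof.* Let $L=\lceil2/\Delta\rceil$, and let $\xi$ be uniform on $[0,\frac12]$. Cut every axis at the points $(i+\xi)/L$, $1\le i<L$. This gives boxes with sides between $1/(2L)$ and $\Delta$.

In each box, rescale the first coordinate to $u(x)\in[0,1]$ and draw an independent uniform $\omega\in[0,1]$. Put $x$ in $A$ if the fractional part of $u(x)+\omega$ is less than $p$.

Property 1 is immediate. Property 2 holds because such points always lie in different boxes. A cut separates $x$ from $x'$ with probability at most $2dL\|x-x'\|$. Within one box, their indicators differ with probability at most $2|u(x)-u(x')|\le4L\|x-x'\|$. This gives property 3. ∎

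Now consider one slot of length $N$, with $v_+\le\frac12$. A *path* is a function $x(t)=T(s+tv)$ on $[0,N]$. Two paths *meet* at $t\in\{1,\dots,N\}$ if they are within $\Delta$ at time $t$. They are *far* if they are more than $41\Delta$ apart at some time in $[0,N]$. The next lemma is a variant of [2, Lemma 3].

**Lemma 2 (meetings).** Far paths meet at most $3N/4+4$ times.

*Proof.* Work in a coordinate in which the paths are far. Put $g_\pm(t)=(s\pm s')+t(v\pm v')$. Then
$$|x(t)-x'(t)|=\min_\pm T(g_\pm(t)).$$
So each $T(g_\pm)$ exceeds $41\Delta$ somewhere, and at each meeting one of them is at most $\Delta$.

Fix a sign, and let $w$ be the absolute slope of that $g$. If $T(g)$ is ever at most $\Delta$, then $w\ge40\Delta/N$. The function $g$ comes within $\Delta$ of at most $Nw/2+2$ even integers. It spends at most $2\Delta/w+1$ integer times near each. Since $\Delta<1/41$, this sign accounts for at most
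$$\frac{Nw}2+N\Delta+\frac{4\Delta}{w}+2\ \le\ \frac{Nw}2+\frac N8+2$$
meetings. Add the two signs and use $|v+v'|+|v-v'|\le2v_+\le1$. ∎

**Lemma 3 (one slot).** Let $V(p)>0$ and $0<\delta\le\min(r,1)$. Suppose that
$$d\log\frac r{\delta^2}+\lambda(N)+\log N\ \le\ \gamma:=NI(p)+\sqrt{NV(p)}\,\Phi^{-1}(\varepsilon).$$
Ask $N$ independent queries from Lemma 1, with $\Delta=\delta/43$. A decoder that is told a cube of side $r$ containing $s$ can find the path to within $\delta$, with failure probability at most $\varepsilon+O(N^{-1/2})$ for every path. The constant depends only on $d$, $p$ and $W_p$.

*Proof.* Let $\rho=\Delta N^{-3/2}$. The *candidates* are the paths for which $s$ and $Nv$ lie in $\rho\mathbb Z^d$ and $s$ is within $\rho$ of the given cube. Their number is at most
$$(r/\rho+3)^d(2Nv_+/\rho+1)^d=O\big((r/\delta^2)^de^{\lambda(N)}\big)=O(e^\gamma/N).$$
A candidate with answers $X'_t$ receives the score $S'=\sum_t\imath_p(X'_t;Y_t)$. The decoder outputs a candidate of highest score.

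Rounding $(s,Nv)$ toward zero gives a candidate $x^\circ$ within $2\rho$ of the true path. By property 3, the two have the same answers except with probability $O(N\rho/\Delta)=O(N^{-1/2})$. At this cost, assume that the outputs come from $x^\circ$. Write $X_t$ for its answers and $S$ for its score.

By Berry–Esseen, $\Pr(S<\gamma)\le\varepsilon+O(N^{-1/2})$. Since $41\Delta+2\rho\le\delta$, it remains to exclude the candidates far from $x^\circ$. For such a candidate, the triples $(X_t,X'_t,Y_t)$ are independent over $t$. Outside meetings, $X'_t$ is independent of $(X_t,Y_t)$.

*Candidates with at most one meeting.* We use Shannon's threshold argument [5]. The variable $e^{\imath_p(X'_t;Y_t)}$ has mean $1$ outside meetings, and it is always at most $1/\min(p,1-p)$. By Markov's inequality, $\Pr(S'\ge\gamma)=O(e^{-\gamma})$. Summing over these candidates gives $O(1/N)$.

*Candidates with two or more meetings.* There are only polynomially many of these. Choose two meeting times $t_1<t_2$. In each coordinate, $s'+t_iv'$ is within $\Delta$ of one of $O(N)$ points of $\pm x^\circ(t_i)+2\mathbb Z$. Choosing these two points confines $s'$ and $Nv'$ to intervals of length $O(N\Delta)$, hence to $O(N^{5/2})$ grid values each. So there are $O(N^{7d+2})$ such candidates.

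For each of them we use the Bhattacharyya bound
$$\Pr(S'\ge S)\le\mathbb Ee^{(S'-S)/2}=\prod_t\mathbb E\int\sqrt{W_p(y|X_t)\,W_p(y|X'_t)}\,dy,$$
where the integral is a sum for discrete outputs. Every factor is at most $1$. Outside meetings it equals a constant $\beta<1$, because $W_p(\cdot|0)\ne W_p(\cdot|1)$. By Lemma 2 the product is at most $\beta^{N/4-4}$. The total over these candidates is exponentially small. ∎

**Proof of Theorem 1.** Fix $\varepsilon_1,\dots,\varepsilon_B$. Let $d\log(2/\delta)$ equal the minimum in (1), with $\lambda(N_j)$ in place of $\zeta_j$. We may assume $\delta\le1$. In slot $j$, use fresh queries of a volume $p\in\mathcal P$ with $V(p)=V_{\varepsilon_j}$. The answers have the same product law for every target, so the procedure is independent.

Apply Lemma 3 in the first slot with $r=1$. In each later slot apply it with $r=2\delta$, centring the cube at the endpoint of the previous estimate. This cube is independent of the current slot's queries and noise. It contains the true starting point if the previous slot succeeded.

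Finally, output any admissible trajectory within $\delta$ of all the slot estimates. The resolution is $2\delta$, and the error is at most $\sum\varepsilon_j+O(N_*^{-1/2})$, where $N_*=\min_jN_j$.

It remains to absorb the last term. We may assume that $\sum\varepsilon_j=\varepsilon$, and that $N_*$ is large, since otherwise (1) is trivial. Lower the largest $\varepsilon_j$, which lies in $[\varepsilon/B,\varepsilon]$, by $O(N_*^{-1/2})$. Its term in (1) changes by $O(\sqrt{N_j/N_*})$.

If $N_j\le3N_*$, this change is $O(1)$. Otherwise that term stays above $(\frac32-o(1))N_*C$, while the term of the shortest slot is at most $(1+o(1))N_*C$. The minimum is then unchanged. ∎

## 3. The converse

Let $\theta$ be uniform. Write
$$z=\Phi^{-1}(\varepsilon),\qquad p_t=|A_t|,\qquad S=\sum_t\imath_{p_t}(X_t;Y_t),\qquad G=\sum_t\mathbb E[C-I(p_t)]\in[0,nC].$$

### A small-ball inequality

Every position $x(t)$ is uniform on the cube. Indeed, $T$ is even and the velocity is symmetric, so each starting coordinate of a slot may be given a random sign. That coordinate is then uniform over a full period of $T$. Hence $X_t\sim\mathrm{Bern}(p_t)$ given the queries, and $\mathbb ES=nC-G$.

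Given the past, each coordinate of $x(n_{j-1})+N_jv_j$ is uniform on an interval of length $2N_jv_+$. This interval meets at most $2N_jv_++2$ of the intervals $[k,k+1)$, and $T$ is an isometry on each of those. So $x(n_j)$ has conditional density at most $(1+1/v_+)^d$.

Look only at the times $n_0,\dots,n_B$. The target lies within $\delta$ of any given trajectory with probability at most
$$\mu=(2\delta)^{(B+1)d}(1+1/v_+)^{Bd}.$$
Since $(B+1)d\log(1/\delta)=\log(1/\mu)+O(\log n)$, it suffices to bound $\log(1/\mu)$.

Fix the procedure's randomness and let $Q=\prod_tQ_{p_t}$. For any number $\gamma$ and any function $H$ of the outputs,
$$\Pr(\text{success},\ S\le\gamma+H)\le\mu\,e^\gamma\,\mathbb E_Qe^H. \tag{3}$$
To see this, note that on this event the density of the outputs $y$ given $\theta$ is at most $e^{\gamma+H(y)}Q(y)$. For each $y$, the successful targets have prior mass at most $\mu$. Integrating over $y$ gives (3). This argument is standard in lossy source–channel coding; compare [6].

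### A quantile estimate

**Lemma 4.** Fix $0<a\le b$. There is a constant $K$ such that the following holds for large $n$ and all $w\in[a,b]$. Let a sum $S$ of independent variables have mean $D$, variance $\sigma^2$ and total third absolute central moment $\tau$. Then
$$\Pr\big(S\le D+z\sqrt{nw}+K\eta\big)\ge\varepsilon+\frac2{\sqrt n},\qquad\text{where }\ \eta=1+\frac\tau n+\frac{|\sigma^2-nw|}{\sqrt n}.$$

*Proof.* We have $|\sigma-\sqrt{nw}|\le\eta/\sqrt a$. If $\eta/\sqrt n$ is below a small constant, then $\sigma\asymp\sqrt n$ and the Berry–Esseen error is $O(\eta/\sqrt n)$. The required probability is then reached at
$$D+\sigma\,\Phi^{-1}\big(\varepsilon+O(\eta/\sqrt n)\big)=D+z\sqrt{nw}+O(\eta).$$
Otherwise $\sigma$ and $\sqrt{nw}$ are both $O(\eta)$, and Chebyshev's inequality suffices. ∎

Let $F$ be $V$ or $U$. By (R) and Cauchy–Schwarz, there is $w\in[\min_{\mathcal P}F,\max_{\mathcal P}F]$ with
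$$\Big|\sum_t\mathbb EF(p_t)-nw\Big|\le c\sqrt{nG}. \tag{4}$$
Every $w$ in this interval satisfies $z\sqrt w\le z\sqrt{F_\varepsilon}$.

### Proof of Theorem 2(a)

Take $F=V$ in (4). The summands of $S$ are independent, with $\tau=O(n)$ and
$$\sigma^2=\sum_t\big(\mathbb EV(p_t)+\operatorname{Var}I(p_t)\big).$$
Since $\sum_t\operatorname{Var}I(p_t)\le CG=O(\sqrt{nG})$, we have $\eta=O(1+\sqrt G)$.

The quantity $-G+O(\sqrt G)$ is bounded above. So Lemma 4 gives $\Pr(S\le\gamma)\ge\varepsilon+2/\sqrt n$ for some $\gamma=nC+z\sqrt{nV_\varepsilon}+O(1)$. By (3) with $H=0$,
$$2/\sqrt n\le\mu e^\gamma.$$
Taking logarithms gives (2). ∎

This completes the proof of (1) and (2) for independent procedures.

### Proof of Theorem 2(b)

The queries are now fixed, and the failure probability is at most $\varepsilon$ for almost every $\theta$. Conditioning on $\theta$ makes the summands of $S$ independent. Write $D(\theta)$, $\sigma^2(\theta)$ and $\tau(\theta)$ for the conditional moments.

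The mean $D$ is a sum of relative entropies, so $D\ge0$. Also $\mathbb ED=nC-G$ and $\mathbb E\tau=O(n)$. The variance is
$$\sigma^2(\theta)=\sum_tu_t(X_t),\qquad u_t(x)=\operatorname{Var}(\imath_{p_t}\mid X=x).$$
We use $H$ to absorb its dependence on $\theta$.

Call $t$ *good* if $I(p_t)\ge C/2$. At most $2G/C$ times are not good. For good $t$, two things hold.

* The volume $p_t$ is bounded away from $0$ and $1$, because $I(p_t)$ is at most the entropy of $X_t$. Hence $u_t=O(1)$.
* The two output laws have total variation distance at least $C/2$. Indeed, their common part acts as an erasure, so this distance is at least $I(p_t)$.

Choose an output event that attains this distance. A suitable affine function $\phi_t$ of its indicator satisfies
$$|\phi_t|=O(1),\qquad\mathbb E[\phi_t(Y_t)\mid X_t=x]=u_t(x)-U(p_t).$$

Take $F=U$ in (4), and define
$$\Lambda=\frac1{\sqrt n}\sum_{t\text{ good}}\phi_t(Y_t),\qquad H=K|\Lambda|,\qquad\Gamma(\theta)=\frac{\sigma^2(\theta)-nw}{\sqrt n}-\mathbb E[\Lambda\mid\theta].$$
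By (4) and the bound on the number of other times, $\mathbb E|\Gamma|=O(\sqrt G+G/\sqrt n)=O(\sqrt G)$.

Under $Q$, the variables $\phi_t(Y_t)$ are independent and centred. Hoeffding's bound therefore gives $\mathbb E_Qe^H=O(1)$. Applied given $\theta$, it also shows that $|\mathbb E[\Lambda\mid\theta]|\le|\Lambda|+\log n$ with probability at least $1-1/\sqrt n$.

Combine this with Lemma 4. For almost every $\theta$, with conditional probability at least $1/\sqrt n$, the decoder succeeds and
$$S\le Z(\theta)+z\sqrt{nU_\varepsilon}+K\log n+H,\qquad\text{where }Z=D+K\big(1+\tau/n+|\Gamma|\big).$$
Here $Z\ge0$ and $\mathbb EZ\le nC-G+O(1+\sqrt G)\le nC+O(1)$. By Markov's inequality, $Z\le\mathbb EZ+1$ with probability at least $1/(\mathbb EZ+1)=\Omega(1/n)$.

Thus (3) gives $\mu e^\gamma=\Omega(n^{-3/2})$ for some $\gamma=nC+z\sqrt{nU_\varepsilon}+O(\log n)$. Taking logarithms finishes the proof. ∎

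**Without (R).** By continuity and compactness, for each $\kappa>0$ condition (R) holds with $\kappa$ added on the right and with $c$ depending on $\kappa$. This adds $K\kappa\sqrt n$ to both bounds. Since $K$ does not depend on $\kappa$, the remainder is $o(\sqrt n)$.

## 4. Why the statement must be qualified

This section is not needed for the proofs above. Take $d=B=1$ and $v_+=n^{-2}$, a regime explicitly included in [1, Corollary 2].

In the first two examples, $W_p$ is the binary symmetric channel with crossover probability
$$\min\{\tfrac12,\ \tfrac1{10}+2(p-\tfrac14)_+\}.$$
Let $h$ be binary entropy. Let $J(p)=h(0.1+0.8p)-h(0.1)$ be the mutual information at crossover probability $0.1$. It is concave, with $J(\frac14)>0.28$ and $J'(\frac14)=0.8\log\frac73\in(0,1)$.

For $p\le\frac14$ we have $I=J$. For $u>0$, convexity of mutual information in the channel gives
$$I(\tfrac14+u)\le(1-5u)_+\big(J(\tfrac14)+u\big).$$
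Hence $\mathcal P=\{\frac14\}$, and $I$ falls off linearly from its maximum. All transition probabilities are at least $0.1$, so $V$ and $U$ are Lipschitz and (R) holds.

At $p=\frac14$, the two conditional means of $\imath_p$ differ by $J'(\frac14)$. Therefore
$$V(\tfrac14)-U(\tfrac14)=\tfrac3{16}J'(\tfrac14)^2>0.$$

**Bound (1) is false for fixed queries.** In this regime $\zeta_1=O(\log n)$. For every $\varepsilon>\frac12$, the lower bound (1) exceeds the upper bound of Theorem 2(b) by order $\sqrt n$.

**Bound (2) is false for unrestricted random queries.** Fix an integer $M>4/\varepsilon$. Take the queries of Lemma 3 with $p=\frac14(1+1/M)$. Split $[0,1]$ into $M$ equal intervals, choose one at random, and delete it from every query.

Each query now has volume $\frac14(1-M^{-2})+O(\delta)<\frac14$, so the crossover probability is $0.1$. For large $n$, the target visits the deleted interval with probability at most $2/M<\varepsilon/2$. Otherwise its answers are unchanged.

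Apply Lemma 3 to the fixed channel with crossover probability $0.1$, at level $\varepsilon/3$. It gives $2\log(1/\delta)=nJ(p)-O(\sqrt n)$, and $J(p)>C$. The same mechanism defeats the strong converse under an average power constraint; see [7, Theorem 77] and [8].

**Condition (R) cannot be dropped from Theorem 2(a).** Take an erasure channel that transmits with probability $a(p)$. Then $I=ah$ and $V=Im-I^2$, where
$$m(p)=\frac{p\log^2p+(1-p)\log^2(1-p)}{h(p)}.$$
The function $m$ is smooth and nonconstant, so we can choose $p_0$ with $m'(p_0)\ne0$. Choose a Lipschitz function $a$ such that $p_0$ is the unique maximizer of $I$ and $I(p)=C-(p-p_0)^4$ near $p_0$.

The constants in Lemma 3 are uniform near $p_0$. For $\varepsilon\ne\frac12$, one of the volumes $p_0\pm n^{-1/4}$ therefore beats (2) by order $n^{1/4}$.

**Some lower bound on $v_+$ is needed.** A stationary target can be located with $\log(1/\delta)\sim nC$ [2, Theorem 1]. This is twice what (2) allows.

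## References

[1] L. Zhou and A. O. Hero, Resolution limits of non-adaptive 20 questions search for a moving target, *IEEE Trans. Inf. Theory* (2023); arXiv:2206.08884.

[2] Y. Kaspi, O. Shayevitz and T. Javidi, Searching with measurement dependent noise, *IEEE Trans. Inf. Theory* 64 (2018), 2690–2705.

[3] C. Sun, L. Zhou, J. Wang, W. Yuan, C. Jiang and A. O. Hero, Resolution limits of non-adaptive 20 questions estimation for tracking multiple moving targets, arXiv:2507.02274 (2025).

[4] L. Zhou and A. O. Hero, Twenty questions with random error, *Found. Trends Commun. Inf. Theory* 22 (2025), 394–604.

[5] C. E. Shannon, Certain results in coding theory for noisy channels, *Information and Control* 1 (1957), 6–25.

[6] V. Kostina and S. Verdú, Lossy joint source-channel coding in the finite blocklength regime, *IEEE Trans. Inf. Theory* 59 (2013), 2545–2575.

[7] Y. Polyanskiy, *Channel Coding: Non-Asymptotic Fundamental Limits*, Ph.D. thesis, Princeton University, 2010.

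[8] V. Kostina and S. Verdú, Channels with cost constraints: strong converse and dispersion, arXiv:1401.5124 (2014).
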